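\documentclass[a4paper,11pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\tri{\mathcal{T}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}

\title{A short proof of minimality for a family of ideal triangulations\\ of cusped hyperbolic 3--manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rubinstein, Spreer and Tillmann gave a computer-assisted proof that certain ideal triangulations of Dehn fillings on the link $8^3_9$ realise the $\Z_2$--norm lower bound on complexity. This note gives a short proof that can be checked by hand. The norms are obtained by applying a discrete maximum principle to the edge weights of a normal surface.
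\end{abstract}

\section{Introduction}

Let $M$ be an orientable cusped hyperbolic 3--manifold of finite volume. Its \textbf{complexity} $c(M)$ is the size of its smallest ideal triangulation. For a closed surface $S$, let $\chi_-(S)$ be the sum of $\max\{0,-\chi\}$ over the components of $S$. The \textbf{norm} $\|\alpha\|$ of a class $\alpha\in H_2(M;\Z_2)$ is the least value of $\chi_-$ on closed embedded surfaces representing $\alpha$. Jaco, Rubinstein, Spreer and Tillmann related these two notions.

\begin{theorem}[{\cite[Theorem 1]{JRST}}]\label{thm:bound}
For every ideal triangulation $\tri$ of $M$ and every subgroup $H\le H_2(M;\Z_2)$ of rank $2$,
\[
|\tri|\;\ge\; c(M)\;\ge\;\sum_{0\ne\alpha\in H}\|\alpha\|.
\]
\end{theorem}

In \cite{RST}, Rubinstein, Spreer and Tillmann constructed triangulations $\tri_{k,n}$ with $k+n$ tetrahedra for which this bound is sharp. The purpose of this note is to give a new proof of their theorem. The triangulations are recalled in Section~\ref{sec:triangulations}, and the conventions for the link in Section~\ref{sec:surgery}.

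\begin{theorem}[{\cite[Theorem 2]{RST}}]\label{thm:main}
For odd $k,n\ge3$, the manifold $M_{k,n}$ underlying $\tri_{k,n}$ has the following properties.
\begin{enumerate}
\item It is the Dehn filling of the complement of $8^3_9$ with slope $(-k,1)$ on the symmetric cusp and slope $(n+1,1)$ on another cusp, in the geometric framing.
\item It is hyperbolic.
\item The group $H=H_2(M_{k,n};\Z_2)$ is $\Z_2\oplus\Z_2$, and $\tri_{k,n}$ gives equality in Theorem~\ref{thm:bound}. Hence $c(M_{k,n})=k+n$.
\end{enumerate}
\end{theorem}

The proof in \cite{RST} is the only earlier one that we know of. It finds the norms by enumerating the $900$ fundamental normal surfaces of an auxiliary triangulation with $17$ tetrahedra. It then controls their Haken sums using results of Jaco--Sedgwick and Bachman--Derby-Talbot--Sedgwick, and extends these sums over layered solid tori. Hyperbolicity comes from Lackenby's Dehn surgery theorem for large parameters and from a computer for small ones. The link is recognised by computer, and the surgery description is completed using Waldhausen's theorem.

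None of these steps is needed here, and we take only the definitions from \cite{RST}. Besides Theorem~\ref{thm:bound}, we use Haken's normalisation procedure, Casson's criterion for hyperbolicity, and the standard decomposition of an augmented link complement.

Several ingredients have appeared before. The solid tori below are Burton's layered chains \cite{Burton}, which Thompson \cite{Thompson} has also used to triangulate Dehn fillings. The decomposition of augmented links is due to Agol and D.~Thurston \cite[Appendix]{LAT}. Ham and Purcell \cite{HP} triangulate fillings of the same link, also by replacing pyramids with solid tori. Encoding an angle structure in a convex sequence is modelled on Gu\'eritaud's treatment of punctured torus bundles \cite{Gueritaud}. The local counts of normal discs in Lemma~\ref{lem:euler} are standard. What is new is their use in a maximum principle that determines the norms.

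\section{Outline of the proof}

The triangulation $\tri_{k,n}$ is the union of two solid tori, glued along two squares (Sections~\ref{sec:tori} and~\ref{sec:triangulations}). Removing the cores of the solid tori leaves two octahedra, which we recognise as the complement of $8^3_9$. A single formula gives an angle structure for all $k$ and $n$. Both arguments are in Section~\ref{sec:manifolds}.

The norms are found in Section~\ref{sec:norm}, working in $\tri_{k,n}$ itself. After subtracting a constant, the edge weights of a normal surface in each solid torus form a sequence that is linear wherever it is positive. The Euler characteristic is read off from the negative terms. A maximum principle excludes positive terms where they matter, and parity then forces every second term to be negative.

\section{The solid tori}\label{sec:tori}

Mark the points $a_i=(i,0)$ and $b_i=(i,1)$, $i\in\Z$, in the strip $\R\times[0,1]$. Let $X$ be the annulus obtained as the quotient of the strip by the unit shift. We name simplices by their vertices, with the convention that shifting all indices by the same amount gives the same simplex. Define oriented edges
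\[
A=a_0a_1,\qquad B=b_0b_1,\qquad d_j=a_0b_j,
\]
so that $a_ib_j=d_{j-i}$. The triangles $a_0a_1b_{j+1}$ and $a_0b_jb_{j+1}$ form a triangulation $X_j$ of $X$. Their edges are $A,d_j,d_{j+1}$ and $B,d_j,d_{j+1}$ respectively.

For $m\ge3$, the complex $T_m$ consists of the tetrahedra $\Delta_j=a_0a_1b_jb_{j+1}$, $1\le j\le m$. The pairs of opposite edges of $\Delta_j$ are
\begin{equation}\label{eq:pairs}
(A,B),\qquad (d_j,d_j),\qquad (d_{j-1},d_{j+1}).
\end{equation}
Thus $T_m$ is layered on an annulus and its interior edges $d_2,\dots,d_{m-1}$ have degree four. This is how $T_m$ is characterised in \cite[\S3]{RST}.

Picture $\Delta_j$ as a cushion lying over $X$, with lower side $X_{j-1}$ and upper side $X_j$. Its thickness is positive except along $A$, $B$ and $d_j$. Since $d_1$ and $d_2$ meet only in $\partial X$, the stack $T_m$ has positive thickness over the whole interior of $X$. So $T_m$ is a solid torus with boundary $X_0\cup X_m$.

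The loops $A$ and $\ell=d_0-d_{m+1}$ form a basis of $H_1(\partial T_m)$. Each chain $d_j+A-d_{j+1}$ bounds a triangle of $T_m$. Summing over $0\le j\le m$ shows that the meridian of $T_m$ is
\begin{equation}\label{eq:meridian}
(m+1)A+\ell .
\end{equation}

\section{The triangulations}\label{sec:triangulations}

Fix odd $k,n\ge3$. Let $T=T_k$ and $T'=T_n$, and put primes on the edges and tetrahedra of $T'$. The four triangles of each boundary torus pair up into two squares $Q^+$ and $Q^-$. The table lists their corners $\kappa_1,\dots,\kappa_4$, their oriented sides and their diagonals.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|cccc|l}
 &\kappa_1,\kappa_2,\kappa_3,\kappa_4&\kappa_1\kappa_2&\kappa_3\kappa_4&\kappa_1\kappa_4&\kappa_2\kappa_3&\text{diagonal}\\ \hline
Q^+\subset\partial T & a_1,b_1,a_0,b_{k+1} & d_0 & d_{k+1} & d_k & -d_1 & \kappa_3\kappa_1=A\\
Q^-\subset\partial T & a_{-k},b_1,a_0,b_0 & d_{k+1} & d_0 & d_k & -d_1 & \kappa_4\kappa_2=B\\ \hline
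Q^+\subset\partial T' & a_0,a_1,b_1,b_0 & A' & -B' & d'_0 & d'_0 & \kappa_1\kappa_3=d'_1\\
Q^-\subset\partial T' & a_0,a_1,b_{n+2},b_{n+1} & A' & -B' & d'_{n+1} & d'_{n+1} & \kappa_2\kappa_4=d'_n
\end{array}
\]
The triangulation $\tri_{k,n}$ is obtained by identifying the two copies of $Q^+$ and the two copies of $Q^-$, matching corners with the same name. It has one vertex, and $M_{k,n}$ is the complement of that vertex.

To compare with \cite[\S4]{RST}, label the vertices $a_1,a_0,b_j,b_{j+1}$ of $\Delta_j$ and $\Delta'_j$ by $0,1,2,3$ when $j$ is odd. The identifications then become the face pairings used there:
\[
\Delta_1(012)\mapsto\Delta'_1(120),\quad \Delta_k(013)\mapsto\Delta'_1(032),\quad
\Delta_1(023)\mapsto\Delta'_n(321),\quad \Delta_k(123)\mapsto\Delta'_n(130).
\]
By the table, the boundary edges of $T$ and $T'$ fall into four classes:
\begin{equation}\label{eq:edges}
e_1=\{A,d'_1\},\quad e_2=\{B,d'_n\},\quad e_3=\{d_0,d_{k+1},A',B'\},\quad e_4=\{d_1,d_k,d'_0,d'_{n+1}\}.
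\end{equation}

\section{Topology and hyperbolicity of $M_{k,n}$}\label{sec:manifolds}

\subsection{The surgery description}\label{sec:surgery}

Let $K_0$ be the unit circle in the projection sphere $\Sigma=\R^2\cup\{\infty\}\subset S^3$, and let $\kappa_1,\dots,\kappa_4$ be its arcs in the four quadrants. Choose disjoint discs $D_1$ and $D_2$ that cross $\Sigma$ perpendicularly in the arcs
\[
\{y=0,\ |x|\le2\}\qquad\text{and}\qquad\{x=0,\ |y|\ge\tfrac12\}\cup\{\infty\}
\]
respectively. With $C_i=\partial D_i$, the link $K_0\cup C_1\cup C_2$ is the Borromean rings. Inserting a half twist between $\kappa_1$ and $\kappa_2$ next to $D_1$ gives a three-component link $L=K\cup C_1\cup C_2$.

Near each $D_i$, the Borromean rings consist of two parallel strands with a ring around them. This is Conway's tangle $(2,2-)$, and the two copies are joined after a quarter turn. Absorbing the new crossing into the tangle around $D_2$ changes that tangle into $(2,2)$ or its mirror image. So, up to mirror image, $L$ is the link $(2,2)(2,2-)$, which is $8^3_9$ in \cite[Appendix C]{Rolfsen}.

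The component $C_1$ has linking number zero with both others, whereas $\operatorname{lk}(K,C_2)=\pm2$. Hence $C_1$ is the only component whose peripheral torus does not inject on first homology. Every symmetry of $S^3\setminus L$ therefore preserves its cusp, which is the \textbf{symmetric cusp}. The \textbf{geometric framing} $(\mu_i,\lambda_i)$ of the cusp of $C_i$ consists of the meridian of $C_i$ and the primitive class perpendicular to it in the Euclidean structure on the cusp. The signs are chosen so that the two framings have the same handedness and, as in \cite[\S5]{RST}, $\mu_1+\lambda_1$ is null-homologous.

We recall the standard decomposition of $S^3\setminus L$; see \cite[\S2]{FP} and \cite[Lemma 6.1]{HP}. This manifold is obtained from the complement of the Borromean rings by cutting along $D_1$ and regluing after a half turn. Cutting along $\Sigma$, $D_1$ and $D_2$ leaves two ideal octahedra $P^\pm$, each with poles $C_1,C_2$ and equator $\kappa_1\kappa_2\kappa_3\kappa_4$. Each has four \emph{white} faces coming from $\Sigma$ and four \emph{shaded} faces coming from the discs. They are glued as follows.
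\begin{enumerate}
\item[(i)] The white faces $C_1\kappa_1\kappa_4$, $C_1\kappa_2\kappa_3$, $C_2\kappa_1\kappa_2$, $C_2\kappa_3\kappa_4$ of $P^+$ are glued to the faces of $P^-$ with the same names.
\item[(ii)] Across $D_2$, the face $C_2\kappa_1\kappa_4$ of $P^\pm$ is glued to $C_2\kappa_2\kappa_3$ of $P^\pm$.
\item[(iii)] Across $D_1$, because of the half turn, $C_1\kappa_1\kappa_2$ of $P^\pm$ is glued to $C_1\kappa_3\kappa_4$ of $P^\mp$.
\end{enumerate}
In the complete hyperbolic structure both octahedra are regular, so the cusp torus of each $C_i$ is tiled by two squares. On it, the longitude $\partial D_i$ runs along two shaded sides. The meridian of $C_2$ is a white side. The meridian of $C_1$ is one or the other diagonal of a square, according to the direction of the half twist \cite[Lemma 2.6]{FP}. The two directions give mirror-image links with the same gluing pattern, so we may choose the one for which this meridian is $\kappa_1\kappa_3$ in $P^+$.

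\begin{proposition}\label{prop:surgery}
$M_{k,n}$ is obtained from $S^3\setminus L$ by filling the cusp of $C_1$ along $-k\mu_1+\lambda_1$ and the cusp of $C_2$ along $(n+1)\mu_2+\lambda_2$.
\end{proposition}

\begin{proof}
A solid torus minus its core is the cone on its boundary minus the apex. Call the apexes for $T$ and $T'$ respectively $C_1$ and $C_2$. Then $M_{k,n}$ minus the two cores is the union of two ideal octahedra $P^\pm$, namely the double cones on $Q^\pm$. Two faces at $C_1$ are glued when their bases are the same edge of $\partial T$, and likewise for $C_2$ and $\partial T'$. The first two rows of the table give (iii) and the white gluings at $C_1$. The last two rows give (ii) and the white gluings at $C_2$. So $M_{k,n}$ minus the cores is $S^3\setminus L$, and the cusp tori of $C_1$ and $C_2$ are $\partial T$ and $\partial T'$.

The shaded sides are $d_0,d_{k+1}$ and $d'_0,d'_{n+1}$, so the longitudes are $\ell=d_0-d_{k+1}$ and $\ell'=d'_0-d'_{n+1}$. Identify $Q^+$ with the unit square in $\mathbb{C}$ by placing $\kappa_1,\dots,\kappa_4$ at $0,1,1+i,i$. Viewing peripheral classes as translations, we have $\ell=2$, and we put
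\[
\mu_1=-A=1+i,\qquad \lambda_1=A+\ell=1-i,\qquad \mu_2=A'=1,\qquad \lambda_2=\ell'=2i.
\]
Both bases are orthogonal, the $\mu_i$ are meridians, and $\mu_1+\lambda_1=\ell$ is null-homologous. The bases have opposite orientations in $\mathbb{C}$. Since the two cusps see $Q^+$ from opposite sides, they have the same handedness in $S^3\setminus L$. So this is the geometric framing. By \eqref{eq:meridian}, the meridians of $T$ and $T'$ are
\[
(k+1)A+\ell=-k\mu_1+\lambda_1\qquad\text{and}\qquad (n+1)A'+\ell'=(n+1)\mu_2+\lambda_2.\qedhere
\]
\end{proof}

In particular, $M_{k,n}$ is the interior of a compact orientable manifold bounded by one torus. In the usual link framing, the surgery coefficients are $-(k+1)$ and $n+1$, up to a common sign.

\subsection{An angle structure}

An \textbf{angle structure} assigns a positive angle to each pair of opposite edges of each tetrahedron. The three angles of a tetrahedron must sum to $\pi$, and the angles around an edge must sum to $2\pi$. Casson's criterion states that an orientable 3--manifold with torus ends is hyperbolic of finite volume if one of its ideal triangulations has an angle structure; see \cite[Corollary 4.6]{Lackenby} or \cite[Theorem 1.1]{FG}.

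\begin{proposition}\label{prop:angles}
$\tri_{k,n}$ has an angle structure. Hence $M_{k,n}$ is hyperbolic.
\end{proposition}

\begin{proof}
Let $(m,\zeta)=(k,\frac{4\pi}3)$ for $T$, and $(m,\zeta)=(n,\pi)$ for $T'$. For small $\eta>0$ put
\[
z_0=z_{m+1}=\zeta,\qquad z_j=\tfrac\pi3-\eta\,(j-1)(m-j),\qquad \bar z_j=\tfrac12(z_{j-1}+z_{j+1})\qquad(1\le j\le m).
\]
Give the three pairs \eqref{eq:pairs} in the $j$-th tetrahedron the angles
\[
\bar z_j-z_j,\qquad \pi-\bar z_j,\qquad z_j,
\]
in that order. Their sum is $\pi$. They are positive, because the sequence $z_0,\dots,z_{m+1}$ is positive and strictly convex, and $\bar z_j\le\frac{5\pi}{6}$.

The total angle at an interior edge $d_j$ is $2(\pi-\bar z_j)+z_{j-1}+z_{j+1}=2\pi$. On the boundary of the solid torus, the total is
\begin{itemize}
\item $z_1=z_m=\frac\pi3$ at each of $d_0$ and $d_{m+1}$;
\item $2(\pi-\bar z_1)+z_2=2\pi-\zeta$ at $d_1$, and by symmetry at $d_m$;
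\item $\sum_j(\bar z_j-z_j)=\zeta-\frac\pi3$ at each of $A$ and $B$, as the sum telescopes.
\end{itemize}
By \eqref{eq:edges}, the total is therefore $\pi+\pi$ at $e_1$ and at $e_2$. It is $2\cdot\frac\pi3+2\cdot\frac{2\pi}3$ at $e_3$ and at $e_4$.
\end{proof}

\subsection{Homology}\label{sec:homology}

By Lefschetz duality, $H_2(M_{k,n};\Z_2)$ is the first $\Z_2$--cohomology of the one-vertex complex $\tri_{k,n}$. This is the group of labellings $w$ of the edges by $\Z_2$ that sum to zero around every triangle. The class of a normal surface is given by its edge weights modulo $2$.

Put $\varepsilon=w(e_1)$ and $\varepsilon'=w(e_3)$. The triangles of $T$ and $T'$ force
\begin{equation}\label{eq:labels}
w(A)=w(B)=\varepsilon,\quad w(d_j)=\varepsilon'+j\varepsilon,\qquad
w(A')=w(B')=\varepsilon',\quad w(d'_j)=\varepsilon+(j-1)\varepsilon'.
\end{equation}
Since $k$ and $n$ are odd, these labels are constant on the classes \eqref{eq:edges} for every choice of $(\varepsilon,\varepsilon')$. So $H_2(M_{k,n};\Z_2)\cong\Z_2\oplus\Z_2$. We write $\alpha_1,\alpha_2,\alpha_3$ for the classes with $(\varepsilon,\varepsilon')=(1,0),(0,1),(1,1)$ respectively.

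\section{The norms of the three classes}\label{sec:norm}

Let $S$ be a closed normal surface in $\tri_{k,n}$. From now on $w(e)$ is the number of points of $S$ on the edge $e$, so that \eqref{eq:labels} holds modulo $2$. Define integers
\[
p_j=w(d_j)-\tfrac12\bigl(w(A)+w(B)\bigr),\qquad q_j=w(d'_j)-\tfrac12\bigl(w(A')+w(B')\bigr),\qquad t=w(e_4)-w(e_3).
\]
This gives sequences $p=(p_0,\dots,p_{k+1})$ and $q=(q_0,\dots,q_{n+1})$. By \eqref{eq:edges} and \eqref{eq:labels},
\begin{gather}
t=p_1-p_0=p_k-p_{k+1}=q_0=q_{n+1},\qquad p_0=p_{k+1}=-\tfrac12(q_1+q_n),\label{eq:ends}\\
t\equiv p_{j+1}-p_j\equiv\varepsilon,\qquad q_{j+1}-q_j\equiv\varepsilon'\pmod 2.\label{eq:parity}
\end{gather}
Call a sequence $r_0,\dots,r_{m+1}$ \textbf{admissible} if, at every interior index $1\le j\le m$,
\[
r_j>0\ \Longrightarrow\ r_{j-1}+r_{j+1}=2r_j,\qquad\qquad r_j<0\ \Longrightarrow\ r_{j-1}+r_{j+1}=0.
\]
We write $x^-=\max\{0,-x\}$.

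\begin{lemma}\label{lem:euler}
The sequences $p$ and $q$ are admissible, and
\begin{equation}\label{eq:euler}
-\chi(S)=t+\sum_{j=1}^k p_j^-+\sum_{j=1}^n q_j^-.
\end{equation}
\end{lemma}

\begin{proof}
Suppose $S$ meets $\Delta_j$ in $\tau$ triangles and $\rho$ quadrilaterals. The quadrilaterals are all of one type. So the average weights on the three pairs of opposite edges are $\frac\tau2$, $\frac\tau2+\rho$, $\frac\tau2+\rho$ in some order, and the largest occurs at least twice. By \eqref{eq:pairs}, these averages exceed $\frac12(w(A)+w(B))$ by
\[
0,\qquad p_j,\qquad \tfrac12(p_{j-1}+p_{j+1}).
\]
It follows that $p$ is admissible and that
\[
\tfrac\tau2+\rho=\tfrac12\bigl(w(A)+w(B)\bigr)+\max\{0,p_j\}=w(d_j)+p_j^-.
\]
The same holds for $q$ in $T'$.

The cell structure of $S$ has $\sum_e w(e)$ vertices. Each tetrahedron accounts for $\tau+\rho$ faces and $\frac12(3\tau+4\rho)$ edges, and so contributes $-(\frac\tau2+\rho)$ to $\chi(S)$. Hence
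\[
-\chi(S)=\sum_{j=1}^k\bigl(w(d_j)+p_j^-\bigr)+\sum_{j=1}^n\bigl(w(d'_j)+q_j^-\bigr)-\sum_e w(e).
\]
The list $d_1,\dots,d_k,d'_1,\dots,d'_n$ contains $e_4$ twice, omits $e_3$, and contains every other edge once. This gives \eqref{eq:euler}.
\end{proof}

\begin{lemma}[Maximum principle]\label{lem:max}
Let $r$ be an admissible sequence.
\begin{enumerate}
\item[(a)] If the maximum of $r$ is positive and is attained at an interior index, then $r$ is constant. In particular, if both end terms are $\le0$, then $r\le0$.
\item[(b)] If $r\le0$, then every neighbour of a negative term is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A positive interior maximum is the average of its two neighbours, so both are equal to it. Repeat this until the ends are reached.

(b) Of two adjacent negative terms, one is at an interior index. Its neighbours would have negative sum, contrary to admissibility.
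\end{proof}

\begin{proposition}\label{prop:norms}
If $S$ represents $\alpha_1$, $\alpha_2$ or $\alpha_3$, then $-\chi(S)$ is at least $\frac{k+1}2$, $\frac{n+1}2$ or $\frac{k+n-2}2$ respectively.
\end{proposition}

\begin{proof}
We have $(\varepsilon,\varepsilon')\ne(0,0)$. The sign of $t$ turns out to determine the class. In each case we use \eqref{eq:ends} and \eqref{eq:parity}, together with the fact that an odd term $\le0$ contributes at least $1$ to \eqref{eq:euler}.

\smallskip
\emph{Case $t>0$.} Since $p_1>p_0$ and $p_k>p_{k+1}$, the sequence $p$ is not constant and has an interior maximum. So $p\le0$ by (a). Now $p_0<p_1\le0$, so (b) gives $p_1=0$ and $p_0=-t$. Then $q_1+q_n=2t$, while $q_0=q_{n+1}=t$. Thus $q$ has a positive interior maximum and is constant by (a). Therefore $\varepsilon'=0$, and the class is $\alpha_1$. As $p_1=0$ and $\varepsilon=1$, the terms $p_2,p_4,\dots,p_{k-1}$ are odd. Hence
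\[
-\chi(S)\ge t+\tfrac{k-1}2\ge\tfrac{k+1}2.
\]

\emph{Case $t=0$.} Here $\varepsilon=0$, so the class is $\alpha_2$. Since $q_0=q_{n+1}=0$, we have $q\le0$ by (a). As $\varepsilon'=1$, the terms $q_1,q_3,\dots,q_n$ are odd. Hence
\[
-\chi(S)\ge\tfrac{n+1}2.
\]

\emph{Case $t<0$.} Since $q_0=q_{n+1}=t$, we have $q\le0$ by (a), and then $q_1=q_n=0$ by (b). So $p_0=p_{k+1}=0$, which gives $p\le0$ and $p_1=t$. Also $\varepsilon'\equiv q_1-q_0\equiv t\equiv\varepsilon$, so the class is $\alpha_3$. The terms $p_3,p_5,\dots,p_k$ and $q_2,q_4,\dots,q_{n-1}$ are odd, and $t+p_1^-=0$. Hence
\[
-\chi(S)\ge\tfrac{k-1}2+\tfrac{n-1}2=\tfrac{k+n-2}{2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Parts 1 and 2 are Propositions~\ref{prop:surgery} and~\ref{prop:angles}, and $H$ was computed in Section~\ref{sec:homology}.

Haken's procedure makes a closed surface normal by isotopies, compressions, and deletion of components lying inside a tetrahedron \cite[\S3.3]{Matveev}. These moves preserve the $\Z_2$--homology class and do not increase $\chi_-$. So each $\alpha_i$ has a normal representative $S$ with $\|\alpha_i\|=\chi_-(S)\ge-\chi(S)$. Theorem~\ref{thm:bound} and Proposition~\ref{prop:norms} now give
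\[
k+n=|\tri_{k,n}|\ \ge\ c(M_{k,n})\ \ge\ \sum_{i=1}^3\|\alpha_i\|\ \ge\ \frac{k+1}2+\frac{n+1}2+\frac{k+n-2}2=k+n.
\]
Equality holds throughout. In particular, the three bounds in Proposition~\ref{prop:norms} are the norms of $\alpha_1$, $\alpha_2$ and $\alpha_3$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Burton} B.~A. Burton, \emph{Minimal triangulations and normal surfaces}, PhD thesis, University of Melbourne, 2003.

\bibitem{FG} D.~Futer and F.~Gu\'eritaud, \emph{From angled triangulations to hyperbolic structures}, Contemp. Math. 541 (2011), 159--182.

\bibitem{FP} D.~Futer and J.~S. Purcell, \emph{Links with no exceptional surgeries}, Comment. Math. Helv. 82 (2007), 629--664.

\bibitem{Gueritaud} F.~Gu\'eritaud, \emph{On canonical triangulations of once-punctured torus bundles and two-bridge link complements}, with an appendix by D.~Futer, Geom. Topol. 10 (2006), 1239--1284.

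\bibitem{HP} S.~L. Ham and J.~S. Purcell, \emph{Geometric triangulations and highly twisted links}, Algebr. Geom. Topol. 23 (2023), 1399--1462.

\bibitem{JRST} W.~Jaco, J.~H. Rubinstein, J.~Spreer and S.~Tillmann, \emph{On minimal ideal triangulations of cusped hyperbolic 3--manifolds}, J. Topol. 13 (2020), 308--342.

\bibitem{Lackenby} M.~Lackenby, \emph{Word hyperbolic Dehn surgery}, Invent. Math. 140 (2000), 243--282.

\bibitem{LAT} M.~Lackenby, \emph{The volume of hyperbolic alternating link complements}, with an appendix by I.~Agol and D.~Thurston, Proc. London Math. Soc. (3) 88 (2004), 204--224.

\bibitem{Matveev} S.~Matveev, \emph{Algorithmic topology and classification of 3--manifolds}, second edition, Springer, 2007.

\bibitem{Rolfsen} D.~Rolfsen, \emph{Knots and links}, AMS Chelsea Publishing, 2003.

\bibitem{RST} J.~H. Rubinstein, J.~Spreer and S.~Tillmann, \emph{A new family of minimal ideal triangulations of cusped hyperbolic 3--manifolds}, arXiv:2112.01654.

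\bibitem{Thompson} E.~K. Thompson, \emph{Triangulations of the `magic manifold' and families of census knots}, arXiv:2503.06198.

\end{thebibliography}

\end{document}
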